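# Indiscernibles and sheafifiable model categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beke proved that a model structure defined in geometric logic passes from sets to all Grothendieck topoi, under a completeness hypothesis, provided its cofibrations are generated by a set in every topos. He conjectured that generation over sets suffices. We prove this for finitary and for countable axiom systems, and more generally under a completeness hypothesis on countable diagrams. We show that it fails for arbitrary axiom systems. We also extend the theorem to non-constant coefficients. Assuming a proper class of strongly compact cardinals, we remove cofibrant generation altogether.

## 1. Introduction

Topoi are Grothendieck topoi. *Geometric* logic allows infinite disjunctions; Beke calls it coherent logic. As in [B], factorizations in a model category need not be functorial. We write $\mathcal C^\square$ for the maps with the right lifting property against $\mathcal C$. A class is *generated by a set* if it is $\operatorname{cof}(I)$, the closure of a set $I$ under pushouts, transfinite compositions and retracts.

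### Previous results

Let $S$ be a finite-limit theory and $S(\mathcal E)$ its category of models in a topos $\mathcal E$. Let $W$ and $C$ be sets of geometric sequents in the language of a morphism of $S$-models. They define classes $W(\mathcal E)$ and $C(\mathcal E)$. Beke's main theorem [B, Theorem 2.8] has three hypotheses.

1. **(i)** $S(\mathbf{Set})$ is a model category with weak equivalences $W(\mathbf{Set})$ and cofibrations $C(\mathbf{Set})$, and $C(\mathbf{Set})$ is generated by a set.
2. **(ii)** $C(\mathcal E)$ is generated by a set for every topos $\mathcal E$.
3. **(iii)** Either (†) the axioms lie in a fragment of geometric logic with enough models in sets, such as the finitary or the countable fragment; or (‡) they define a model structure in $\operatorname{Sh}(\mathbb B)$ for every complete Boolean algebra $\mathbb B$.

The conclusion is that every $S(\mathcal E)$ is a cofibrantly generated model category with weak equivalences $W(\mathcal E)$ and cofibrations $C(\mathcal E)$, functorially in $\mathcal E$. Without (ii), Beke obtains as cofibrations only a subclass of $C(\mathcal E)$ that depends on a site. He conjectures in [B, Remark 2.11] that (ii) follows from its case $\mathcal E=\mathbf{Set}$. He also sets aside non-constant coefficients, such as a sheaf of rings.

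The best later results that I know apply to topoi with enough points. There $C(\mathcal E)$ is the inverse image of the cofibrations under a left adjoint stalk functor. It is therefore generated by a set, by Makkai and Rosický [MR, Remark 3.8]. Garner, Kędziorek and Riehl [GKR], correcting an argument of Hess, Kędziorek, Riehl and Shipley, prove the corresponding lifting theorem for accessible weak factorization systems. These arguments do not reach topoi without enough points. Nor do they cover non-accessible systems, such as the one whose left class is the monomorphisms of Boolean algebras [R2].

### New results

Say that $(S,W,C)$ **has enough models** if the following holds. For every countable category, with some arrows marked by $W$ or $C$ or both, consider the theory of diagrams of $S$-models of that shape whose marked arrows satisfy the indicated axioms. Its classifying topos must have enough points.

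This is our precise form of (†). It holds in the following two cases, which cover all the fragments Beke lists (see [MRe, §6.2]):

- $W$ and $C$ use only finite disjunctions, with no restriction on size, by Deligne's theorem.
- The signature, the axiom sets of $S,W,C$ and all disjunctions are countable, by the theorem of Makkai and Reyes.

**Theorem 1.** *Suppose $S(\mathbf{Set})$ is a model category with weak equivalences $W(\mathbf{Set})$ and cofibrations $C(\mathbf{Set})$. Let $\mathcal E$ be a topos. Assume that $(S,W,C)$ has enough models or that $\mathcal E$ has enough points.*

*(a) If $C(\mathbf{Set})$ is generated by a set, then $S(\mathcal E)$ is a cofibrantly generated model category with weak equivalences $W(\mathcal E)$ and cofibrations exactly $C(\mathcal E)$.*

*(b) If there is a proper class of strongly compact cardinals, then these classes define a model structure on $S(\mathcal E)$ with no generation hypothesis.*

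*Geometric morphisms induce Quillen adjunctions between these model structures.*

Part (a) proves Beke's conjecture under (†). Its new content concerns topoi without enough points. Part (b) goes beyond [GKR] already for presheaf topoi. I do not know whether it needs the large cardinals. All statements that do not mention them are proved in ZFC.

Under (‡) the conjecture is false.

**Theorem 2.** *There are $S,W,C$ satisfying (i) and (iii)(‡) but not (ii).*

To allow coefficients, fix a finite-limit subtheory $S_0\subseteq S$ such that each forgetful functor $\pi:S(\mathcal E)\to S_0(\mathcal E)$ has a fully faithful right adjoint. For example, $S_0$ may describe a ring and $S$ a ring with a complex of modules. Or $S_0$ may describe a simplicial group and $S$ a simplicial group with an action.

For $R\in S_0(\mathcal E)$, let $S_R(\mathcal E)$ be the fibre of $\pi$ over $R$. Now let $W,C$ be sequents about a morphism in a fibre. They define classes $W_R(\mathcal E)$ and $C_R(\mathcal E)$. Define "enough models" using the theories of pairs consisting of an $S_0$-model $R$ and a marked diagram in the fibre over $R$. Call a map in $C_R(\mathbf{Set})$ *stable* if every extension of scalars along a map $R\to R'$ takes it into $C_{R'}(\mathbf{Set})$.

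**Theorem 3.** *Suppose that for every $R\in S_0(\mathbf{Set})$ the classes $W_R(\mathbf{Set})$ and $C_R(\mathbf{Set})$ define a model structure in which every map factors as a stable cofibration followed by a weak equivalence. Assume that the data have enough models or that $\mathcal E$ has enough points. Then (a) and (b) of Theorem 1 hold for $S_R(\mathcal E)$, for every $R\in S_0(\mathcal E)$. The hypothesis in (a) is now that the cofibrations of each fibre over $\mathbf{Set}$ are generated by a set. Inverse image functors are left Quillen between these model structures.*

For complexes and quasi-isomorphisms, the factorization hypothesis holds whenever the cofibrations include the projective ones. For $S_0$ empty it is automatic, so Theorem 3 contains Theorem 1.

The obstacle in these theorems is that generation by a set and existence of factorizations are not statements of geometric logic. Theorems 5 and 6 replace them by closure conditions on countable diagrams, to which the completeness theorems apply.

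## 2. Preliminaries

In §§2–4, $\mathcal K$ is a locally presentable category and $\mathcal N=\mathcal K^\to$ is its arrow category. Classes of maps of $\mathcal K$ are regarded as full subcategories of $\mathcal N$.

A **kernel class** is a class
$$\mathcal C=\{f: Hf=0\},$$
where $H:\mathcal N\to\mathcal A$ preserves filtered colimits and $\mathcal A$ is a Grothendieck abelian category. It is closed under retracts and filtered colimits, and it is an accessible category [AR, 2.50]. Call it **cellular** if it contains the isomorphisms and is closed under composition and pushout. It is then closed under transfinite composition. We show in §5 that geometric classes are kernel classes.

For a directed system in $\mathcal A$, exactness of filtered colimits gives
$$\ker(M_i\to\operatorname{colim}M)=\bigcup_{j\ge i}\ker(M_i\to M_j).\tag{1}$$

We use the uniformization theorem [AR, 2.19]. Given a set of accessible functors, there are arbitrarily large regular $\lambda$ such that all the categories and functors involved are $\lambda$-accessible and the functors preserve $\lambda$-presentable objects.

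Call an uncountable regular $\lambda$ *admissible* for $\mathcal C$ if $\mathcal K$ is locally $\lambda$-presentable and every map from a $\lambda$-presentable object of $\mathcal N$ to a member of $\mathcal C$ factors through a member of $\mathcal C$ that is $\lambda$-presentable in $\mathcal N$. Uniformization, applied to $\mathcal C\hookrightarrow\mathcal N$, gives arbitrarily large admissible cardinals.

Let $\mathbb D$ be the category of finite ordinals, including $0$, and strictly increasing maps. A functor $F$ on $\mathbb D$ extends canonically to finite linear orders. If its target has filtered colimits, it extends to all linear orders by
$$F(L)=\operatorname*{colim}_{s\subseteq L\text{ finite}}F(s).$$
These are abstract Ehrenfeucht–Mostowski constructions. We produce them by Morley's method [M]. Write $[\Sigma]^{<\omega}$ for the poset of finite subsets of $\Sigma$.

**Lemma 4.** *Let $\mathcal G$ be a small category and $Q$ a set. Suppose given a class of triples $(\Sigma,h,c)$, where $\Sigma$ is well ordered, $h:[\Sigma]^{<\omega}\to\mathcal G$ is a functor and $c:[\Sigma]^{<\omega}\to Q$ is a function. Suppose the cardinalities $|\Sigma|$ are unbounded.*

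*Then there are $F:\mathbb D\to\mathcal G$ and $q_0,q_1,\ldots\in Q$ with the following property. For every $n$, some given triple has an $n$-element subset $s\subseteq\Sigma$ such that $h$ agrees with $F$ on the poset of subsets of $s$, and $c(t)=q_{|t|}$ for all $t\subseteq s$.*

*Proof.* Colour an $n$-element set $s$ by $c(s)$ together with the restriction of $h$ to the subsets of $s$, transported along the order isomorphism $s\cong n$. The possible colours form a set.

Call a sequence of colours $(p_0,\dots,p_{n-1})$ *good* if for every cardinal $\nu$ some triple has a subset of size at least $\nu$ all of whose $k$-element subsets have colour $p_k$, for each $k<n$. The empty sequence is good. Given a good sequence and a cardinal $\nu$, the Erdős–Rado theorem supplies an extension by one colour that works for $\nu$. As there is only a set of colours, one extension works for arbitrarily large $\nu$, and so is good.

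We obtain a sequence $(p_n)_{n<\omega}$ with all initial segments good. For every $n$ there is then an $n$-element set $s$ each of whose subsets $t$ has colour $p_{|t|}$.

Write $p_n=(q_n,h^n)$. Put $F(n)=h^n(n)$, and for $\iota:m\to n$ put $F(\iota)=h^n(\operatorname{im}\iota\subseteq n)$. The sets $s$ just described show that $h^n$ restricts to $h^m$ along every such $\iota$. Hence $F$ is a functor with the required property. ∎

We call the values of $c$ *labels*.

## 3. A criterion for generation by a set

A morphism $g\to f$ of $\mathcal N$ is a commutative square. Its *corner* is the map
$$\operatorname{dom}f\sqcup_{\operatorname{dom}g}\operatorname{cod}g\longrightarrow\operatorname{cod}f.$$
Call $g\to f$ **effective** if its corner lies in $\mathcal C$.

Lieberman, Rosický and Vasey [LRV] related cofibrant generation to effective squares and stable independence. Cox, Kamsma and Rosický [CKR] repaired and extended that result. Their criteria involve accessibility, filtrations or elementary submodels. The criterion below uses a single countable diagram shape. Its proof adapts the stability-theoretic idea of extracting indiscernibles from a long forking chain.

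**Theorem 5.** *A cellular kernel class $\mathcal C$ is generated by a set if and only if it satisfies:*

**(G)** *For every functor $F:\mathbb D\to\mathcal C$, the square $F(\omega)\to F(\omega+\omega)$ is effective.*

Write $H'(g\to f)$ for $H$ applied to the corner. The functor $H':\mathcal N^\to\to\mathcal A$ preserves filtered colimits and vanishes exactly on the effective squares.

### Necessity

Let $\mathcal C=\operatorname{cof}(I)$, and let $\mathcal K$ be locally $\mu$-presentable.

**Step 1: a generating set of squares.** Let $J$ consist of the following morphisms of $\mathcal N$:

- $(0\to X)\to(0\to Y)$, for $X\to Y$ in $I$;
- $\mathrm{id}_X\to\mathrm{id}_Y$, for $X\to Y$ in a representative set of maps between $\mu$-presentable objects.

These are effective. For $p:X\to Y$, lifting a square against $(\mathrm{id}_X,p):\mathrm{id}_X\to p$ in $\mathcal N$ is the same as lifting its corner against $p$. Taking $p\in I^\square$, we see that the effective squares are defined by a left lifting property. Thus every member of $\operatorname{cof}(J)$ is effective.

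A map with the right lifting property against $0\to G$ and $G\sqcup G\to G$, for all $\mu$-presentable $G$, is invertible. So the maps between $\mu$-presentable objects generate all maps of $\mathcal K$. Consequently $\mathrm{id}_0\to\mathrm{id}_A$ lies in $\operatorname{cof}(J)$ for every $A$.

If $f:A\to B$ lies in $\mathcal C$, then $\mathrm{id}_A\to f$ is a pushout of $(0\to A)\to(0\to B)$, which lies in $\operatorname{cof}(J)$. Hence every member of $\mathcal C$ is a $J$-cofibrant object of $\mathcal N$.

**Step 2: an effective square in a long chain.** Fix $F:\mathbb D\to\mathcal C$. The factorization given by the small object argument for $J$ is an accessible functor. By uniformization, choose an uncountable regular $\lambda$ such that it factors maps between $\lambda$-presentable objects through $\lambda$-presentable objects. Choose $\lambda$ large enough that all $F(n)$, and all domains and codomains in $J$, are $\lambda$-presentable.

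The chain $X_\alpha=F(\alpha)$, $\alpha\le\lambda$, is continuous. Its terms below $\lambda$ are $\lambda$-presentable. Build a continuous chain of maps $p_\alpha:Y_\alpha\to X_\alpha$ as follows. Take $Y_0$ initial. At successors, factor $Y_\alpha\to X_{\alpha+1}$ as a map $Y_\alpha\to Y_{\alpha+1}$ in $\operatorname{cof}(J)$ followed by $p_{\alpha+1}\in J^\square$.

The map $p_\lambda$ is a $\lambda$-filtered colimit of members of $J^\square$, so it lies in $J^\square$. Since $X_\lambda\in\mathcal C$ is $J$-cofibrant, $p_\lambda$ has a section $\sigma$.

By presentability, choose $\alpha_0<\alpha_1<\dots<\lambda$ and factorizations $\sigma_n:X_{\alpha_n}\to Y_{\alpha_{n+1}}$ of the restrictions of $\sigma$. Enlarging $\alpha_{n+1}$ at each step, we arrange that $p_{\alpha_{n+1}}\sigma_n$ is the transition map and that $\sigma_n$ is compatible with $\sigma_{n-1}$.

Put $\delta=\sup_n\alpha_n$. The $\sigma_n$ induce a section of $p_\delta$ compatible with $\sigma$. So $X_\delta\to X_\lambda$ is a retract of $Y_\delta\to Y_\lambda$, and is effective.

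**Step 3: passage to $(\omega,\omega+\omega)$.** For an initial segment $L_0$ of a linear order $L$, put $M(L_0,L)=H'(F(L_0)\to F(L))$. This is the colimit of the $M(t\cap L_0,t)$ over finite $t\subseteq L$. By Step 2, $M(\delta,\lambda)=0$.

Define $j:\omega+\omega\to\lambda$ by $j(n)=n$ and $j(\omega+n)=\delta+n$. Let $s\subseteq\omega+\omega$ be finite. By (1), $M(s\cap\omega,s)$ is the union of the kernels of its maps to $M(t\cap\delta,t)$, for finite $t$ with $j(s)\subseteq t\subseteq\lambda$.

Each such $t$ has an order embedding $k:t\to\omega+\omega$ with $kj|_s=\mathrm{id}$ and $k^{-1}(\omega)=t\cap\delta$. Indeed, use $j^{-1}$ on $t\cap\operatorname{im}j$, and send the other elements far enough up the appropriate copy of $\omega$.

Each of these kernels therefore maps to zero in $M(\omega,\omega+\omega)$. So every colimit injection into $M(\omega,\omega+\omega)$ is zero. This proves (G).

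### Sufficiency

Assume (G), and fix an admissible $\mu$.

**Claim.** *There is a regular $\lambda$ such that every map $e\to f$ in $\mathcal N$, with $e$ $\mu$-presentable and $f\in\mathcal C$, factors as $e\to g\to f$ with $g\in\mathcal C$ $\lambda$-presentable and $g\to f$ effective.*

Suppose not. Fix representatives $r=(u\to v)$ of the $\mu$-presentable objects of $\mathcal N^\to$. Their components $u,v$ are $\mu$-presentable in $\mathcal N$. The pairs $(r,N)$, with $N$ a subobject of $H'(r)$, form a set.

By uniformization there are arbitrarily large admissible $\lambda>\mu$, exceeding the size of this set, such that
$$|\operatorname{Hom}(u,g)|<\lambda\quad\text{for $\mu$-presentable $u$ and $\lambda$-presentable $g$.}$$
For each such $\lambda$, take a counterexample $e\to f$ and carry out Steps 1 and 2.

**Step 1: a long chain.** We build a continuous chain $(g_\alpha)_{\alpha<\lambda}$ of $\lambda$-presentable members of $\mathcal C$, under $e$ and over $f$. Admissibility gives $g_0$, and at limits we take colimits.

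Given $g_\alpha$, we have $H'(g_\alpha\to f)\ne0$. Since $H'$ preserves filtered colimits, there are a representative $r_\alpha=(u_\alpha\to v_\alpha)$ and a map $r_\alpha\to(g_\alpha\to f)$ such that
$$N_\alpha=\ker\bigl(H'(r_\alpha)\to H'(g_\alpha\to f)\bigr)$$
is a proper subobject. Choose $g_{\alpha+1}$ by factoring $g_\alpha\sqcup_{u_\alpha}v_\alpha\to f$ through a $\lambda$-presentable member of $\mathcal C$.

If $\alpha$ has cofinality $\mu$, then $u_\alpha\to g_\alpha$ factors through some $g_\beta$ with $\beta<\alpha$. By Fodor's lemma and the choice of $\lambda$, there is a stationary set $\Sigma$ of such $\alpha$ on which the following are constant:

- the ordinal $\beta$;
- the pair $(r_\alpha,N_\alpha)=(r,N)$, where $r=(u\to v)$;
- the map $u\to g_\beta$.

For each $\alpha\in\Sigma$ we have a map $v\to g_{\alpha+1}$ under $u$.

**Step 2: small approximations.** Put $\varnothing^+=\beta$, and $s^+=\max s+1$ for nonempty finite $s\subseteq\Sigma$. By induction on $|s|$ we choose $\mu$-presentable $h_s\in\mathcal C$ from a fixed set of representatives, functorially in $s$, with natural maps $h_s\to g_{s^+}$. They are obtained by applying admissibility of $\mu$ to the following maps:

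- $u\to g_\beta$, for $s=\varnothing$;
- $h_\varnothing\sqcup_u v\to g_{\alpha+1}$, for $s=\{\alpha\}$;
- $\operatorname{colim}_{t\subsetneq s}h_t\to g_{s^+}$, for $|s|\ge2$.

If $\alpha\in s$, then $(s\cap\alpha)^+\le\alpha$. The map chosen in Step 1 therefore factors as
$$r\longrightarrow(h_{s\cap\alpha}\to h_s)\longrightarrow(g_\alpha\to f),$$
where the first map is induced by $u\to h_\varnothing$ and $v\to h_{\{\alpha\}}$. Hence
$$\ker\bigl(H'(r)\to H'(h_{s\cap\alpha}\to h_s)\bigr)\subseteq N.\tag{2}$$

**Step 3: extraction.** Label $\varnothing$ by $(r,N,u\to h_\varnothing)$, label $\{\alpha\}$ by the map $v\to h_{\{\alpha\}}$, and give all larger sets one fixed label. Apply Lemma 4 as $\lambda$ varies. It gives $F:\mathbb D\to\mathcal C$, a pair $(r,N)$ with $N\ne H'(r)$, and compatible maps $u\to F(0)$ and $v\to F(1)$.

Identify $F(1)$ with $F(\{\omega\})$, where $\omega$ is the first element of the second half of $\omega+\omega$. We get a map
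$$r\longrightarrow\bigl(F(\omega)\to F(\omega+\omega)\bigr).$$
Its target is the directed colimit of the squares $F(s\cap\omega)\to F(s)$, for finite $s\ni\omega$. By Lemma 4, each of these squares, with its map from $r$, is one of those in (2).

By (1), the kernel of $H'(r)\to H'(F(\omega)\to F(\omega+\omega))$ is contained in $N$. So this map is nonzero, contradicting (G). This proves the Claim.

**Conclusion.** Take $\lambda$ as in the Claim, and let $I$ represent the $\lambda$-presentable members of $\mathcal C$. The closure properties of $\mathcal C$ give $\operatorname{cof}(I)\subseteq\mathcal C$.

Conversely, let $f:A\to B$ lie in $\mathcal C$. We build a continuous chain of factorizations $A\to A_\xi\xrightarrow{f_\xi}B$ with $f_\xi\in\mathcal C$, starting from $f_0=f$.

Given a lifting problem $e\to f_\xi$ with $e$ $\mu$-presentable, factor it through an effective square $g\to f_\xi$ with $g\in I$. Let $f_{\xi+1}$ be the corner of this square. Then $f_{\xi+1}\in\mathcal C$, the map $A_\xi\to A_{\xi+1}$ is a pushout of $g$, and the lifting problem has a solution at stage $\xi+1$. At limits, $f_\xi\in\mathcal C$ by closure under filtered colimits.

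In one round, treat successively all the lifting problems present at its start, with $e$ ranging over a set of representatives. After $\mu$ rounds, the resulting map to $B$ has the right lifting property against all maps between $\mu$-presentable objects. It is therefore invertible, and $f\in\operatorname{cof}(I)$. ∎

## 4. A criterion for the existence of factorizations

**Theorem 6.** *Let $\mathcal C$ be a cellular kernel class. If $(\mathcal C,\mathcal C^\square)$ is a weak factorization system, then $\mathcal C$ satisfies:*

**(F)** *For every object $A$ and every $F:\mathbb D\to A/\mathcal K$ with all $A\to F(n)$ in $\mathcal C$, the map $A\to\operatorname{colim}_{\mathbb D}F$ lies in $\mathcal C$.*

*The converse holds if there is a proper class of strongly compact cardinals.*

The first assertion is related to Kruml's cosimplicial obstruction to flat covers in varieties [K]. The converse uses strong compactness as in Makkai and Paré [MP, §5.5]. Its last step is a form of the Enochs–Wakamatsu argument for covers; compare [R1].

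*Proof of necessity.* Consider a lifting problem of $A\to\operatorname{colim}_{\mathbb D}F$ against $p:X\to Y$ in $\mathcal C^\square$. For each cardinal $\lambda$, restrict it along the canonical map $F(\lambda)\to\operatorname{colim}_{\mathbb D}F$. Since $A\to F(\lambda)$ lies in $\mathcal C$, the restricted problem has a solution $F(\lambda)\to X$.

Label a finite $s\subseteq\lambda$ by the composite $F(|s|)=F(s)\to F(\lambda)\to X$. Lemma 4, with $\mathcal G$ trivial, gives maps $q_n:F(n)\to X$, under $A$ and over $Y$, such that $q_nF(\iota)=q_m$ for every $\iota:m\to n$. They form a cocone, which solves the original problem.

*Proof of the converse.* Since $\mathcal C$ is closed under retracts, it suffices to factor a given map $f:A\to B$. Let $\mathcal Z$ be the category of factorizations $A\to Z\to B$ of $f$ whose first map lies in $\mathcal C$. Its morphisms are all maps under $A$ and over $B$. It is nonempty, has filtered colimits, and is $\mu$-accessible for some $\mu$ [AR, 2.50].

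Let $\mathcal P$ be a skeleton of its $\mu$-presentable objects. By [AR, 2.26] we may identify $\mathcal Z$ with the category of presheaves on $\mathcal P$ whose category of elements is $\mu$-filtered. These are many-sorted structures, and $\mu$-filtered colimits are computed on elements.

Choose a strongly compact $\kappa$ larger than $\mu$ and the size of $\mathcal P$. The objects of $\mathcal Z$ are the models of an $L_{\kappa\kappa}$-theory $T$. Besides the presheaf equations, it says that each compatible family of fewer than $\mu$ elements extends along some cocone in $\mathcal P$. Since $\kappa$ is inaccessible, closing under witnesses puts any set of fewer than $\kappa$ elements inside a submodel of size less than $\kappa$.

Call elements $x,y\in Z$ of the same sort *separated* if no morphism of $\mathcal Z$ with domain $Z$ identifies them.

**Step 1: separation has small witnesses.** If $x,y$ are separated, then $T$, the positive atomic diagram of $Z$ and the equation $x=y$ have no common model. By strong compactness, some part of this theory of size less than $\kappa$ has no model. Hence $x,y$ are separated in every submodel of $Z$ containing them and the elements mentioned in that part.

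**Step 2: pairwise separated families have bounded size.** Otherwise, for arbitrarily large $\lambda$, some $Z$ has pairwise separated elements $(z_\alpha)_{\alpha<\lambda}$. By Step 1, choose submodels $Z_s$ of size less than $\kappa$, increasing with $s\in[\lambda]^{<\omega}$, such that $z_\alpha\in Z_{\{\alpha\}}$ and $z_\alpha,z_\beta$ are separated in $Z_{\{\alpha,\beta\}}$ for $\alpha\neq\beta$.

Transport this diagram to a skeleton of the models of size less than $\kappa$, and label $\{\alpha\}$ by the image of $z_\alpha$. Lemma 4 gives $F:\mathbb D\to\mathcal Z$ and $z\in F(1)$ whose images under the two maps $F(1)\to F(2)$ are separated.

By (F), the colimit of $F$ in $A/\mathcal K$, with its induced map to $B$, belongs to $\mathcal Z$. The map from $F(2)$ to this colimit identifies the two images. This is a contradiction.

**Step 3: an object all of whose outgoing maps split.** Call $Z$ *reduced* if any two distinct elements of the same sort are separated. Every morphism out of a reduced object is injective on elements.

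Every object maps to a reduced one. To see this, run through its pairs of elements. Whenever some morphism identifies the current images of a pair, apply that morphism. Take colimits at limit stages, and repeat the whole process $\mu$ times. Any pair in the final object comes from an earlier round. If it can still be identified, it could be identified when it was treated, so its two members are equal.

Suppose every reduced object had a non-invertible map to a reduced object. We could then build chains of reduced objects of any length, mapping the colimit to a reduced object at each limit stage. All transition maps would be injective and no successor map would be surjective. This would give reduced objects of unbounded size, contrary to Step 2.

So there is a reduced $Z$ all of whose maps to reduced objects are invertible. Any morphism $Z\to Z'$ can be followed by a map to a reduced object, and therefore has a retraction.

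**Step 4: the map $Z\to B$ lies in $\mathcal C^\square$.** Consider a lifting problem of $X\to Y$ in $\mathcal C$ against $Z\to B$. Since $\mathcal C$ is cellular, $Z\sqcup_XY$ belongs to $\mathcal Z$. Composing $Y\to Z\sqcup_XY$ with a retraction onto $Z$ gives the lift. ∎

## 5. Proof of Theorems 1 and 3

It suffices to prove Theorem 3.

### The fibres

The functor $\pi:S(\mathcal E)\to S_0(\mathcal E)$ between locally presentable categories preserves limits and filtered colimits, so it has a left adjoint $R\mapsto0_R$. This left adjoint is fully faithful because the right adjoint is. Thus $0_R$ is an initial object of $S_R(\mathcal E)$.

Since $\pi$ preserves colimits, the fibre has connected colimits, computed in $S(\mathcal E)$. Hence it is cocomplete. By transport of structure it is equivalent to the pseudopullback of $\pi$ along $R$, which is accessible [MP, 5.1.6]. So $S_R(\mathcal E)$ is locally presentable.

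Extension of scalars along $\rho:R\to R'$ is defined by
$$\rho_!X=X\sqcup_{0_R}0_{R'}.$$
Maps $\rho_!X\to Y$ over $\tau:R'\to R''$ correspond to maps $X\to Y$ over $\tau\rho$.

For a geometric morphism $\phi:\mathcal E\to\mathcal F$, the functor
$$\phi^*:S_R(\mathcal F)\to S_{\phi^*R}(\mathcal E)$$
preserves connected colimits. It preserves the initial object because $\phi_*$ commutes with $\pi$. It is therefore a left adjoint. It preserves geometric sequents, so it is left Quillen as soon as both model structures exist.

**Lemma 7.** *Every geometrically defined class of maps of $S_R(\mathcal E)$ is a kernel class.*

*Proof.* Let the axioms be $\varphi_i\vdash\psi_i$. Interpreting the formulas at a map $f$, put
$$\Phi f=\coprod_i[\![\varphi_i]\!]_f,\qquad \Psi f=\coprod_i[\![\varphi_i\wedge\psi_i]\!]_f.$$
These functors to $\mathcal E$ preserve filtered colimits. Indeed, filtered colimits of models are computed sortwise, and a filtered colimit functor on a topos is a left exact left adjoint.

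The map $f$ satisfies the axioms exactly when the monomorphism $\Psi f\to\Phi f$ is epic. The free abelian group functor $\mathbb Z[-]:\mathcal E\to\operatorname{Ab}(\mathcal E)$ is a faithful left adjoint, so it preserves and reflects epimorphisms. Take
$$Hf=\operatorname{coker}\bigl(\mathbb Z[\Psi f]\to\mathbb Z[\Phi f]\bigr).\qquad∎$$

### Transfer from sets

**Lemma 8.** *Assume that the data have enough models or that $\mathcal E$ has enough points. Each of the following properties passes from all the fibres over $\mathbf{Set}$ to all the fibres over $\mathcal E$:*

1. *$W$ has the two-out-of-three property.*
2. *$C$ and $C\cap W$ are cellular.*
3. *$C$ satisfies (G).*
4. *$C$ and $C\cap W$ satisfy (F).*

*Proof.* Each property consists of assertions of one form: for every marked diagram of a fixed countable shape, a certain map constructed from it by connected colimits satisfies certain geometric sequents. For (G) the shape is $\mathbb D\times\{0\to1\}$. For (F) it is $\mathbb D$ with a new initial object adjoined. The other shapes are finite.

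Inverse images preserve these constructions and preserve geometric sequents. A conservative family of points also reflects geometric sequents. So the assertions pass from sets to any topos with enough points.

If the data have enough models, each assertion therefore holds for the generic marked diagram in its classifying topos. Every marked diagram of that shape in $\mathcal E$ is an inverse image of the generic one, so the assertion holds in $\mathcal E$. ∎

The next lemma is Beke's argument [B, Lemma 2.16], with coefficients added.

**Lemma 9.** *Under the hypotheses of Theorem 3, $C_R(\mathcal E)^\square\subseteq W_R(\mathcal E)$.*

*Proof.* Present $\mathcal E$ as sheaves on a site, and regard $R$ as a presheaf. On presheaves of $S$-models in the fibre over $R$, evaluation at an object $d$ has the left adjoint
$$(L_dX)(d')=\coprod_{\gamma:d'\to d}R(\gamma)_!X,$$
where the coproduct is taken in $S_{R(d')}(\mathbf{Set})$.

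If $i$ is a stable cofibration, then $L_di$ is objectwise a coproduct of cofibrations, hence objectwise a cofibration. Geometric sequents are checked objectwise in presheaves and are preserved by sheafification. So the sheafification of $L_di$ lies in $C_R(\mathcal E)$.

Let $p\in C_R(\mathcal E)^\square$. By adjunction, $p(d)$ has the right lifting property against stable cofibrations. Factor $p(d)$ as a stable cofibration followed by a weak equivalence. The retract argument shows that $p(d)$ is a weak equivalence. Thus $p$ satisfies $W$ as a map of presheaves. So does its sheafification, which is $p$. ∎

### The model structures

Write $\mathcal C=C_R(\mathcal E)$ and $\mathcal W=W_R(\mathcal E)$. By Lemmas 7–9:

- $\mathcal W$ is a kernel class with the two-out-of-three property;
- $\mathcal C$ and $\mathcal C\cap\mathcal W$ are cellular kernel classes;
- $\mathcal C^\square\subseteq\mathcal W$.

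**(a)** By Theorem 5, the cofibrations satisfy (G) in every fibre over $\mathbf{Set}$. By Lemma 8, $\mathcal C$ satisfies (G). By Theorem 5 again, $\mathcal C=\operatorname{cof}(I)$ for a set $I$.

Smith's theorem [B, Theorem 1.7] gives a cofibrantly generated model structure on a locally presentable category under four conditions:

- $\mathcal W$ is a subcategory closed under retracts and satisfying two-out-of-three;
- $I^\square\subseteq\mathcal W$;
- $\operatorname{cof}(I)\cap\mathcal W$ is closed under pushouts and transfinite compositions;
- $\mathcal W$ satisfies the solution set condition at $I$.

We have checked the first three. The last follows from accessibility of $\mathcal W$ [AR, 2.45].

**(b)** By Theorem 6, the cofibrations and the acyclic cofibrations satisfy (F) in every fibre over $\mathbf{Set}$. By Lemma 8 and the converse in Theorem 6, both $\mathcal C$ and $\mathcal C\cap\mathcal W$ are left classes of weak factorization systems.

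Define the fibrations to be $(\mathcal C\cap\mathcal W)^\square$. It remains to show that the acyclic fibrations are exactly $\mathcal C^\square$. One inclusion follows from Lemma 9. Conversely, write an acyclic fibration as $p=qi$ with $i\in\mathcal C$ and $q\in\mathcal C^\square$. By two-out-of-three, $i\in\mathcal W$. So $p$ lifts against $i$ and is a retract of $q$. ∎

## 6. Proof of Theorem 2

Fix a nontrivial complete atomless Boolean algebra $P$. Let $S$ be the equational theory of Boolean algebras $A$ with a homomorphism $P\to A$, written $r\mapsto\bar r$. Let $W$ have no axioms, so that every map is a weak equivalence.

For $f:A\to B$, let $C$ consist of the sequent $f(x)=f(x')\vdash x=x'$ and, for each $D\subseteq P$ with $\bigvee D=1$, the sequent
$$\top\ \vdash_{y:B}\ \bigl(\exists x\ f(x)=y\bigr)\ \vee\ \bigvee_{r\in D}(\bar r=1\text{ in }A).$$

**Hypothesis (i) holds.** Suppose $f\in C(\mathbf{Set})$ is not surjective. Then $B$, and hence $A$, is nontrivial. So $G=\{r:\bar r=1\text{ in }A\}$ is a proper filter, and by the axioms it meets every $D$ with join $1$.

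Every nonzero element of $P$ splits into two disjoint nonzero elements, at most one of which lies in $G$. Hence $P\setminus G$ has join $1$, a contradiction.

Thus $C(\mathbf{Set})$ is the class of isomorphisms, which is $\operatorname{cof}(\varnothing)$. With all maps as weak equivalences and fibrations, this is a model structure.

**Hypothesis (‡) holds.** Work in $\operatorname{Sh}(\mathbb B)$, where the subobjects of $1$ form $\mathbb B$. Put
$$b(A)=\bigwedge_{\bigvee D=1}\ \bigvee_{r\in D}[\![\bar r=1\text{ in }A]\!]\ \in\mathbb B.$$
A map $f:A\to B$ satisfies $C$ exactly when it is monic and is invertible over $\neg b(A)$. A morphism $X\to A$ defined over $c\in\mathbb B$ gives $b(X)\wedge c\le b(A)$.

Every Boolean algebra $A$ in $\operatorname{Sh}(\mathbb B)$ embeds in an injective one $\widehat A$. This is the classical theorem of Stone and Sikorski, interpreted in the Boolean-valued model $V^{\mathbb B}$ of ZFC. The category of sets of that model is $\operatorname{Sh}(\mathbb B)$, and the maximum principle turns internal existence into actual objects and morphisms [Bel].

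Given $f:A\to B$, put $b=b(A)$. Define $A\to Z\to B$ to be
$$A\to B\times\widehat A\to B\ \text{ over }b,\qquad A=A\to B\ \text{ over }\neg b.$$
Give $Z$ its constants through $A\to Z$. The first map satisfies $C$.

Consider a lifting problem of a map $i:X\to Y$ satisfying $C$ against $Z\to B$. Over $b$, injectivity of $\widehat A$ solves it. The lift preserves constants because it extends a map on $X$. Over $\neg b$ there is a map $X\to A$, so $b(X)\wedge\neg b=0$. Hence $i$ is invertible over $\neg b$, and the problem is solved there too.

The class defined by $C$ is closed under retracts, so it is the left class of a weak factorization system. With all maps as weak equivalences, this is a model structure.

**Hypothesis (ii) fails.** Take $\mathcal E=\operatorname{Sh}(P)$. The initial Boolean algebra $2=1+1$ in $\mathcal E$ has algebra of global sections $P$. This makes it an $S$-model with $[\![\bar r=1]\!]=r$, so $b(2)=1$. Every Boolean algebra $A$ in $\mathcal E$ becomes an $S$-model through $2\to A$, with $b(A)=1$. A map between these models satisfies $C$ exactly when it is monic.

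For a set $L$, let $A_L$ be the Boolean algebra presented by generators $a_l$ for $l\in L$ and relations $a_l\wedge a_m=0$ for $l\ne m$. The maps
$$F(L):A_L\longrightarrow A_{L\sqcup\{*\}}$$
are split monomorphisms. They are functorial in injections, and $F$ preserves directed unions. The corner of $F(\omega)\to F(\omega+\omega)$ is
$$A_{\omega+\omega}\sqcup_{A_\omega}A_{\omega\sqcup\{*\}}\longrightarrow A_{(\omega+\omega)\sqcup\{*\}}.$$
Its domain has a homomorphism to $\{0,1\}$ sending $a_\omega$ and $a_*$ to $1$ and all other generators to $0$. So $a_\omega\wedge a_*$ is nonzero in the domain and zero in the codomain. The corner is not monic.

The constant sheaf functor preserves colimits of Boolean algebras. It preserves and reflects monomorphisms, since $\mathcal E$ is nondegenerate. Connected colimits of $S$-models are computed as Boolean algebras. The constant sheaves on $F$ therefore give a functor $\mathbb D\to C(\mathcal E)$ that violates (G). By Theorem 5, $C(\mathcal E)$ is not generated by a set. ∎
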